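\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the Ramsey threshold for trees versus odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that $R(T_n,C_m)=2n-1$ for every odd $m\ge5$ and every
tree $T_n$ of order $n\ge\lceil(2m-1)/3\rceil$. Lin and You proved this for
large $n$, and Huang, Zhang and Chen then proved it for all $n$ by determining
every tree--odd cycle Ramsey number. Our argument also yields their formula.
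It rests on a degree count in the Bondy--Chv\'atal closure of the blue graph,
after which one greedy embedding handles all trees and all cycle lengths.
\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ of two graphs is the smallest $N$ for which the
edges of $K_N$ cannot be colored red and blue without creating a red $G$ or a
blue $H$. We write $T_n$ for a tree of order $n\ge2$, $\sigma(T_n)$ for the
size of its smaller bipartition class, and $C_m$ for the cycle of length $m$.

Two standard colorings \cite{Burr} avoid both a red $T_n$ and a blue $C_m$
when $m$ is odd. In the first the red graph is $K_{n-1}\cup K_{n-1}$, and in
the second the blue graph is $K_{m-1}\cup K_{\sigma(T_n)-1}$. They show that
\begin{equation}\label{eq:lower}
R(T_n,C_m)\ge\max\{2n-1,\;m+\sigma(T_n)-1\}.
\end{equation}
The following question dates from 1982.

\begin{problem}[Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS}]
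Given an odd integer $m$, determine the smallest $f(m)$ such that
$R(T_n,C_m)=2n-1$ for all trees of order $n\ge f(m)$.
\end{problem}

A path of order $n$ has $\sigma=\lfloor n/2\rfloor$, so \eqref{eq:lower} gives
$f(m)\ge\lceil(2m-1)/3\rceil$ for odd $m\ge5$; see also \cite{FLPS}. The
original upper bound $756m^{10}$ of \cite{BEFRS} was reduced to $25m$ by
Brennan \cite{Brennan}, to $4m-8$ by Fan and Lin \cite{FanLin}, and to $2m-4$
by Huang, Zhang and Chen \cite{HZC1}, who conjectured that the lower bound is
exact. Lin and You \cite{LinYou} proved the next theorem for all $n$ above an
absolute constant. Huang, Zhang and Chen \cite{HZC2} removed that restriction
and showed that \eqref{eq:lower} is always an equality. Our purpose is to give
a simpler proof of these results.

\begin{theorem}[\cite{LinYou,HZC2}]\label{thm:main}
If $m\ge5$ is odd and $n\ge\lceil(2m-1)/3\rceil$, then $R(T_n,C_m)=2n-1$ for
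every tree $T_n$. More generally, equality holds in \eqref{eq:lower} for every
tree $T_n$ and every odd $m\ge3$.
\end{theorem}

\begin{corollary}[\cite{HZC2}]
For every odd $m\ge5$, we have $f(m)=\lceil(2m-1)/3\rceil$.
\end{corollary}

Lin and You obtain $n$ vertices of small red degree from the dense
Loebl--Koml\'os--S\'os theorem \cite{HP}, which depends on the regularity
lemma. They treat short and long cycles separately, the latter through a
maximal system of ears and two applications of Hall's theorem. Huang, Zhang
and Chen \cite{HZC2} start instead from the recently proved Erd\H{o}s--S\'os
theorem, using an edge count from \cite{ZBC} and theorems of Brandt and of
Erd\H{o}s and Gallai. Most of their proof then goes into embedding the tree
around a longest blue cycle. This involves the blue components outside the
cycle, Hall's theorem, and several different embeddings, chosen according to
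where a vertex of large degree can be placed.

We also use the Erd\H{o}s--S\'os theorem, but apart from it we need only two
classical pigeonhole lemmas on cycles. The new ingredient is
Lemma~\ref{lem:low}. It shows that, in a coloring with no red $T_n$, more than
$n/2$ vertices have small red degree once the blue graph is replaced by its
closure. These vertices form a blue clique. On a longest cycle through the
clique, their successors are joined almost completely in red to the vertices
off the cycle, and there are enough successors for a greedy embedding. This
replaces the ears, the matchings and the case analysis.

Several ideas come from the earlier proofs. From \cite{LinYou} we take the
use of closure to make the vertices of small red degree a blue clique, and the
application of Bondy's lemma to a longest cycle through them. Both
\cite{LinYou} and \cite{HZC2} put the smaller class of the tree outside the
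blue structure and add the leaves of the other class last. Passing to
successors on a longest cycle is a classical device \cite{CE}. In \cite{HZC2}
it is applied to the neighbors of an outside component; we apply it to the
clique.

Section~\ref{sec:prelim} states the three known tools.
Section~\ref{sec:low} contains the degree count, Section~\ref{sec:cycle} finds
the blue cycles, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
The appendix recalls the short proofs of the two results that are only quoted
in the main text, so that the argument is complete from first principles.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple and have at least one vertex. The degree of $v$
in $G$ is $d_G(v)$, and $G[S]$ is the subgraph induced by $S$. A cycle passes
\emph{through} $S$ if it contains all vertices of $S$. On an oriented cycle,
$x^+$ is the successor of $x$, and $S^+=\{x^+:x\in S\}$. A graph of order $c$
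is \emph{pancyclic} if it contains $C_\ell$ for all $3\le\ell\le c$.

The first tool was conjectured by Erd\H{o}s and S\'os and proved in 2026 by
GPT-6 Astra. Accounts are given by Riordan and Scott \cite{RS} and by
Wood \cite{Wood}.

\begin{lemma}[Erd\H{o}s--S\'os theorem \cite{RS,Wood}]\label{lem:es}
Let $T_n$ be a tree. A graph with no copy of $T_n$ has average degree at most
$n-2$.
\end{lemma}

The second turns one long cycle into cycles of all shorter lengths.

\begin{lemma}[Bondy \cite{Bondy}]\label{lem:bondy}
A graph of order $c$ is pancyclic if it has a Hamilton cycle on which some two
consecutive vertices have degree sum at least $c+1$.
\end{lemma}

The third is a form of the closure lemma of Bondy and Chv\'atal \cite{BC},
also used in \cite{LinYou}. The proof is Ore's argument \cite{Ore}.

\begin{lemma}\label{lem:closure}
Let $x,y$ be nonadjacent vertices of an $N$-vertex graph $G$ with
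$d_G(x)+d_G(y)\ge N$. For every cycle $Q$ of $G+xy$, there is a cycle of $G$
through $V(Q)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ uses $xy$, so that $Q-xy$ is a path $v_1\cdots v_p$ of
$G$ from $x$ to $y$. A common neighbor of $x$ and $y$ outside $Q$ closes this
path into the required cycle. If there is none, then $x$ and $y$ send at most
$N-p$ edges out of $V(Q)$. The subsets $\{i:xv_{i+1}\in E(G)\}$ and
$\{i:yv_i\in E(G)\}$ of $\{1,\dots,p-1\}$ then have total size at least $p$,
so they share an index $i$. The cycle
$v_1\cdots v_iv_pv_{p-1}\cdots v_{i+1}v_1$ is as required.
\end{proof}

\section{The low-degree vertices}\label{sec:low}

The following lemma will be applied to the red edges that remain after taking
the closure of the blue graph. The idea is that each vertex of degree below
$n-1$ can be either deleted or kept, whichever costs less. If there are few
such vertices, the surplus degree in a single neighborhood pays for all of
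them.

\begin{lemma}\label{lem:low}
Let $G$ be a graph of order greater than $n/2$ with no copy of $T_n$. If
$d_G(x)+d_G(y)\ge2n-2$ for every edge $xy$, then
$W=\{w\in V(G):d_G(w)\le n-2\}$ is an independent set with $|W|>n/2$.
\end{lemma}

\begin{proof}
The degree-sum condition shows that $W$ is independent, and
$W\ne\varnothing$ by Lemma~\ref{lem:es}. Put $k=n-1$, and suppose that
$|W|\le\lfloor n/2\rfloor=\lceil k/2\rceil$. For $w\in W$, let
\[
\mu(w)=\min\{d_G(w),\,k-d_G(w)\},
\]
and choose $z\in W$ with $\mu(z)$ as large as possible. Every vertex outside
$W$ has degree at least $k$. The $d_G(z)$ neighbors of $z$ lie outside $W$,
and their degrees exceed $k$ by at least $k-d_G(z)$. Hence
\begin{equation}\label{eq:surplus}
\sum_{v\notin W}\bigl(d_G(v)-k\bigr)
\ge d_G(z)\bigl(k-d_G(z)\bigr)
\ge\left\lceil\frac k2\right\rceil\mu(z)
\ge\sum_{w\in W}\mu(w).
\end{equation}
The middle inequality holds because the smaller factor of the product is
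$\mu(z)$ and the two factors are integers with sum $k$.

Obtain $H$ from $G$ by deleting every $w\in W$ with $d_G(w)<k/2$. Some vertex
remains, since $W\ne V(G)$. As $W$ is independent, a deleted vertex $w$ lowers
the degree sum outside $W$ by $d_G(w)=\mu(w)$, while a retained vertex
$w\in W$ satisfies $d_H(w)-k=-\mu(w)$. Thus \eqref{eq:surplus} gives
\[
\sum_{v\in V(H)}\bigl(d_H(v)-k\bigr)
=\sum_{v\notin W}\bigl(d_G(v)-k\bigr)-\sum_{w\in W}\mu(w)\ge0.
\]
So $H$ has average degree at least $n-1$, contrary to Lemma~\ref{lem:es}.
\end{proof}

\section{The blue cycles}\label{sec:cycle}

All the required cycle lengths are supplied by one statement, which is also
the form in which the upper bound is obtained in \cite{HZC2}.

\begin{proposition}\label{prop:cycles}
Let $a=\sigma(T_n)$ and $N\ge2n-1$. A red--blue coloring of $K_N$ with no red
$T_n$ has a blue $C_m$ for every $m$ with $3\le m\le N-a+1$.
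\end{proposition}

The proof uses the following greedy embedding.

\begin{lemma}\label{lem:greedy}
Let $a=\sigma(T_n)$, and let $U$ and $S$ be disjoint vertex sets of a graph
$G$ with $|U|\ge a$ and $|S|\ge a+1$. If every vertex of $U$ has degree at
least $n-1$ in $G$ and has at most one nonneighbor in $S$, then $G$ contains
$T_n$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the bipartition of $T=T_n$, with $|X|=a$. Each edge has one end
in $Y$, so
\begin{equation}\label{eq:tree}
\sum_{y\in Y}\bigl(d_T(y)-1\bigr)=(n-1)-(n-a)=a-1.
\end{equation}
Map $X$ injectively into $U$ in any way. Next, place the nonleaves of $Y$ in
$S$ one at a time. When we reach $y$, the images of its neighbors rule out at
most $d_T(y)$ vertices of $S$. Every other nonleaf of $Y$ contributes at least
$1$ to \eqref{eq:tree}, so at most $a-d_T(y)$ vertices of $S$ are occupied.
Since $|S|\ge a+1$, a vertex is available for $y$.

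Finally, add the leaves of $Y$ one at a time. The neighbor of each such leaf
has been mapped to a vertex of degree at least $n-1$, and at most $n-2$ other
vertices are occupied.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Write $\R$ and $\B$ for the red and blue graphs on $V=V(K_N)$.

\medskip
\textbf{Step 1. Choosing the cycle.}
Starting from $\B$, repeatedly join two nonadjacent vertices whose current
degrees sum to at least $N$, until no such pair remains. Call the resulting
graph $\B^*$ and its complement $\R^*$. Then $\R^*\subseteq\R$ has no copy of
$T_n$, and every edge $xy$ of $\R^*$ satisfies
\[
d_{\R^*}(x)+d_{\R^*}(y)\ge2(N-1)-(N-1)\ge2n-2.
\]
By Lemma~\ref{lem:low}, the set
\[
W=\{w\in V:d_{\R^*}(w)\le n-2\}
\]
is a clique of $\B^*$ with $|W|>n/2\ge a$. Moreover $|W|\ge3$: this is
immediate if $a\ge2$, and if $a=1$, then $T_n$ is a star and $W=V$.

Thus $\B^*$ has a cycle through $W$. Let $C$ be a longest such cycle. Applying
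Lemma~\ref{lem:closure} to the added edges in reverse order gives a cycle of
$\B$ through $V(C)$, so we may choose $C$ to lie in $\B$. Orient $C$, and put
$c=|V(C)|$ and $U=V\setminus V(C)$. Since $U$ is disjoint from $W$,
\begin{equation}\label{eq:outside}
d_{\R}(u)\ge d_{\R^*}(u)\ge n-1\qquad\text{for all }u\in U.
\end{equation}

\medskip
\textbf{Step 2. Showing that the cycle is long.}
In $\B^*$, each $u\in U$ has at most one neighbor in $W^+$. Indeed, suppose
that $u$ is adjacent to $x^+$ and $y^+$ for distinct $x,y\in W$. Follow $C$
forwards from $x^+$ to $y$, take the clique edge $yx$, follow $C$ backwards
from $x$ to $y^+$, and return to $x^+$ through $u$. (Either segment of $C$ may
be a single vertex.) This is a cycle of $\B^*$ on $V(C)\cup\{u\}$,
contradicting the choice of $C$.

Now $|W^+|=|W|\ge a+1$. If $|U|\ge a$, then \eqref{eq:outside} and
Lemma~\ref{lem:greedy}, with $S=W^+$, give a copy of $T_n$ in $\R^*$.
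Therefore $|U|\le a-1$, that is, $c\ge N-a+1$.

\medskip
\textbf{Step 3. Obtaining all shorter lengths.}
We return to the original coloring. By Lemma~\ref{lem:es}, the average of
$d_{\R}$ over $V$ is at most $n-2$. By \eqref{eq:outside}, so is its average
over $V(C)$. Averaging over the edges of $C$, we find $x\in V(C)$ with
$d_{\R}(x)+d_{\R}(x^+)\le2n-4$, and hence
\[
d_{\B}(x)+d_{\B}(x^+)\ge2(N-1)-(2n-4)\ge N+1.
\]
No vertex of $U$ is a blue neighbor of both $x$ and $x^+$, since it could be
inserted into $C$. So the degrees of $x$ and $x^+$ in $\B[V(C)]$ sum to at
least $N+1-|U|=c+1$. By Lemma~\ref{lem:bondy}, $\B[V(C)]$ is pancyclic. As
$c\ge N-a+1$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $m\ge3$ be odd, and put $a=\sigma(T_n)$ and $N=\max\{2n-1,\,m+a-1\}$. Then
$m\le N-a+1$, so Proposition~\ref{prop:cycles} gives $R(T_n,C_m)\le N$. Hence
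equality holds in \eqref{eq:lower}. If $n\ge\lceil(2m-1)/3\rceil$, then
$m\le\lfloor(3n+1)/2\rfloor$, and therefore
\[
m+a-1\le\left\lfloor\frac{3n+1}{2}\right\rfloor
+\left\lfloor\frac n2\right\rfloor-1=2n-1.
\]
In this case $R(T_n,C_m)=N=2n-1$. \hfill$\square$

\bigskip
\noindent\textbf{Concluding remarks.}
The Loebl--Koml\'os--S\'os theorem provides $n$ vertices of small red degree
in the original coloring. The proof above needs much less: $\sigma(T_n)+1$
such vertices suffice, and they need only appear after the closure is taken.
This is why an elementary count can replace that theorem. The parity of $m$
matters only for the bound $2n-1$ in \eqref{eq:lower}. In particular, as with
the argument of \cite{HZC2}, one also obtains $R(T_n,C_m)=m+\sigma(T_n)-1$ for
even $m\ge2n-\sigma(T_n)$. For smaller even $m$ the argument does not determine
the Ramsey number.

\appendix
\section{Proofs of the quoted lemmas}

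Neither proof below is new. The first is a version of the counting argument of
GPT-6 Astra (see \cite{RS,Wood}), and the second is Bondy's \cite{Bondy}.

\begin{proof}[Proof of Lemma~\ref{lem:es}]
Let $G$ have order $N$ and average degree $d$. A \emph{flag} is an ordering
$v_1,\dots,v_N$ of $V(G)$ in which one neighbor $v_i$ of $v_1$ is marked.
There are $d\cdot N!$ flags. Let $T$ be a rooted tree of order $|T|\ge2$. A
flag is \emph{$T$-good} if $G[\{v_1,\dots,v_i\}]$ contains a copy of $T$
rooted at $v_1$, and \emph{$T$-bad} otherwise. We show by induction that the
number $b(T)$ of $T$-bad flags is at most $(|T|-2)N!$. This suffices, because
all flags are $T$-bad when $G$ has no copy of $T$.

If $|T|=2$, no flag is bad, so let $|T|\ge3$. For a rooted tree $F$, call a
flag \emph{$F$-late} if the same ordering, with some earlier vertex marked, is
an $F$-good flag. Each ordering has at most one $F$-good flag that is not
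$F$-late. Hence at most $b(F)+N!$ flags are not $F$-late.

Suppose first that the root $r$ is a leaf, and root $F=T-r$ at the neighbor of
$r$. Exchanging $v_1$ and $v_i$, with position $i$ still marked, maps the
$F$-late flags injectively to $T$-good flags. Thus
$b(T)\le b(F)+N!\le(|T|-2)N!$.

Otherwise, $T$ is the union of two smaller trees $F$ and $F'$, both rooted at
$r$ and sharing only $r$. Take a flag that is $T$-bad and $F$-late, with $v_i$
marked, and let $j<i$ be least such that marking $v_j$ gives an $F$-good flag.
Exchange the blocks $v_2,\dots,v_j$ and $v_{j+1},\dots,v_i$, keeping the
vertex $v_i$ marked. The new flag is $F'$-bad, since otherwise the copies of
$F$ and $F'$ would make the original flag $T$-good. The map is injective:
$v_2,\dots,v_j$ is recovered as the shortest block that starts just after the
marked vertex, ends at a neighbor of $v_1$, and together with $v_1$ contains a
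copy of $F$ rooted at $v_1$. Since $|F|+|F'|=|T|+1$, we obtain
$b(T)\le b(F)+N!+b(F')\le(|T|-2)N!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bondy}]
Let $v_1\cdots v_cv_1$ be the Hamilton cycle, where $v_1$ and $v_c$ have
degree sum at least $c+1$, and let $3\le\ell<c$. Define a permutation
$i\mapsto i'$ of $\{2,\dots,c-1\}$ by $i'=i-\ell+3$ for $i\ge\ell-1$ and
$i'=i-\ell+c+1$ for $i\le\ell-2$. At least $c-1$ edges join $\{v_1,v_c\}$ to
the other $c-2$ vertices, so for some $i$ both $v_cv_i$ and $v_1v_{i'}$ are
edges. If $i\ge\ell-1$, then $v_1v_{i'}\cdots v_iv_cv_1$ is a cycle of length
$\ell$. Otherwise $v_1\cdots v_iv_cv_{c-1}\cdots v_{i'}v_1$ is one.
\end{proof}

\end{document}
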